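\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem*{notation}{Notation}
\newtheorem*{terminology}{Terminology}
\theoremstyle{remark}
\newtheorem{exam}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\def\Sp{\mathcal{S}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\L{\mathcal{L}}
\def\Tw{\mathcal{T}}
\def\Conn{\mathcal{S}_*^{\geq 3}}
\def\FF{\mathfrak{F}}
\def\GG{\mathfrak{G}}
\def\FOLiso{\mathrm{FOL}_{\cong}}
\def\Cat{\mathbf{Cat}}
\def\SST{\mathbf{SST}}
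\def\Str{\mathbf{Str}}
\def\op{\mathrm{op}}
\def\el{\mathrm{el}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Grp}{Grp}
\DeclareMathOperator{\Face}{Face}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\title{Finite Signatures for Higher Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $(\infty,1)$-categories cannot be defined by finitely many levels of coherence data, however they are encoded.
Precisely, the $\infty$-category of $(\infty,1)$-categories is not a subcategory of the homotopy structures and homomorphisms of any finite dependently sorted signature.
This remains true if one keeps only the elementary embeddings, which rules out an axiomatization in first-order logic with isomorphism even up to categorical equivalence.
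The bound is exact: $(n,1)$-categories, and semisimplicial types of dimension $n$, require sorts of level $n$ and no higher.
The $E_k$-monoids also require infinitely many levels.
By contrast, every stable presentable $\infty$-category, and the $\infty$-category of $E_k$-ring spectra, embeds fully into the structures for one fixed signature with three sorts: vertices, edges and triangles.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A signature in the Univalent Foundations is a finite list of dependent sorts, and a structure assigns a family of homotopy types to each of them.
Tsementzis \cite{Tse} introduced first-order logic with isomorphism ($\FOLiso$) as a language for such structures.
He axiomatized precategories, strict categories and univalent categories in it, and he asked which other kinds of structure can be axiomatized.

The main test case is that of $(\infty,1)$-categories.
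Their usual definitions involve infinitely many levels of coherence data, but this does not show that infinitely many levels are \emph{needed}.
The usual definition of a coherently associative group is just as infinite, and yet such a group is the same thing as a pointed connected space.
A lower bound therefore has to exclude every possible encoding.

In this paper we prove such a lower bound.
Write $\Str(\L)$ for the $\infty$-category of homotopy $\L$-structures and their homomorphisms.
Call a functor \emph{faithful} if on each mapping space it is the inclusion of a union of components.
If some axioms, in any logic, single out a class of $\L$-structures and a class of homomorphisms between them, then the resulting $\infty$-category has a faithful functor to $\Str(\L)$.

\begin{theoA}
Let $\L$ be a signature whose non-logical sorts have level at most $d$, and let $n>d$.
None of the following admits a faithful functor to $\Str(\L)$:
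\begin{enumerate}
\item $(n,1)$-categories and functors, and hence $(\infty,1)$-categories and functors;
\item $(n,1)$-categories, or $(\infty,1)$-categories, and elementary embeddings;
\item semisimplicial types of dimension $n$;
\item $E_k$-monoids, for any $1\leq k\leq\infty$.
\end{enumerate}
Those indexed by $n$ do admit one for a signature with sorts of level at most $n$.
\end{theoA}

The functor is not assumed to be definable, to be accessible, or to preserve any limits or colimits.
The conclusion also holds if the signature may contain operations and coherence laws whose arities are arbitrary functors.

One might expect the same conclusion for any structure that is customarily defined by an infinite tower of coherences.
Our second theorem shows that this is far from true.

\begin{theoB}
Each of the following is equivalent to a full subcategory of the semisimplicial types of dimension $2$:
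\begin{enumerate}
\item diagrams of pointed $2$-connected spaces, of any small shape;
\item any stable presentable $\infty$-category;
\item $E_k$-algebras in any stable presentably symmetric monoidal $\infty$-category;
\item grouplike $E_k$-monoids.
\end{enumerate}
Here $1\leq k\leq\infty$.
\end{theoB}

The obstruction behind Theorem A comes from acyclic spaces.
A family of maps out of a connected space, parametrized by an acyclic space, is constant as soon as it is constant at one point.
This restricts the cubes of mapping spaces that a single level of sorts can produce.
We build a composite of $n$ maps of which each level can account for only one.
For Theorem B we go in the opposite direction, and use acyclic groups to store a whole coherent diagram of $2$-connected spaces in a single group action.

All of this takes place in the classical semantics in spaces.
Theorem A concerns encodings that respect morphisms, as the three axiomatizations in \cite{Tse} do.
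Once arbitrary axioms are allowed some such requirement is necessary, because with the axiom of choice every bare \emph{type} of structures can be encoded (Proposition \ref{bare}).
In particular we make no claim about which types are definable inside homotopy type theory.
Nor do we claim that the full subcategories in Theorem B are first-order axiomatizable.

\vspace{0.3cm}

\textbf{Related Work.}
Dependently sorted signatures go back to Makkai's FOLDS \cite{Mak}, and their univalent semantics is developed in \cite{Tse,ANST}.
The problem of infinite coherence is surveyed in \cite{Buc}, and more recently in \cite{Alt}, which stresses the contrast between invertible and non-invertible structure.
Finite definitions of truncated higher categories appear in \cite{CK}, and infinite presentations by sketches in \cite{CGM}.
Stasheff's examples \cite{Sta} show that the \emph{standard} tower of coherences for a monoid does not terminate.
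We know of no earlier lower bound that applies to all encodings.

For ordinary categories there is no such bound.
By the work of Hedrl\'in, Pultr and their school, every accessible category embeds fully into graphs (\cite{PT}, \cite[Theorem 2.65]{AR}).
Prze\'zdziecki \cite{Prz} carried this circle of ideas to groups and to the homotopy category.
Theorem A shows that the analogue for presentable $\infty$-categories fails, whatever finite signature replaces graphs, and Theorem B shows that it holds for the stable ones.

Several of our tools are borrowed.
The counting argument in Theorem \ref{bound} is an unstable form of the ghost lemma \cite{Kel,Chr}.
The underlying property of acyclic spaces is the one that makes acyclic maps epimorphisms \cite{Rap,BJR}.
The cosimplicial resolution in Lemma \ref{wide} is of the kind used by Hopkins \cite{Hop}, and the use of rigid graphs to remove unwanted morphisms is the method of \cite{PT}.

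\vspace{0.3cm}

\textbf{Outline of the Paper.}
Section \ref{prelim} defines the coherence dimension of an $\infty$-category.
Section \ref{cubes} constructs the obstruction that bounds it from below.
Sections \ref{lower} and \ref{elementary} apply the obstruction and prove Theorem A.
Section \ref{actions} encodes diagrams by group actions.
Section \ref{applications} deduces Theorem B and lists some questions.

\section{Preliminaries on Signatures}\label{prelim}

We use the theory of $\infty$-categories as in \cite{HTT,HA}, in a classical metatheory with universes.
Limits, colimits and fibres are homotopical.

\begin{notation}
We write $\Sp$ for spaces, $\Sp_*$ for pointed spaces, and $\Cat_\infty$ for small $(\infty,1)$-categories.
The full subcategory $\Cat_n\subset\Cat_\infty$ consists of the $(n,1)$-categories, that is, those with $(n-1)$-truncated mapping spaces.
We write $\SST$ for semisimplicial spaces, and $\SST_n$ for semisimplicial spaces defined in dimensions $0,\dots,n$.
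\end{notation}

\begin{terminology}
A map of spaces is a \emph{monomorphism} if it is the inclusion of a union of components.
A functor is \emph{faithful} if it induces monomorphisms on mapping spaces.
A space is \emph{acyclic} if it has the integral homology of a point, and a group is acyclic if its classifying space is.
If $A$ is acyclic and all fundamental groups of $Y$ are abelian, then $Y\to\Map(A,Y)$ is an equivalence, by the universal property of the plus construction.
\end{terminology}

\begin{lemma}\label{slice}
If $B\in\C$ and $\Map(X,B)$ is discrete for every $X$, then $\C_{/B}\to\C$ is faithful.
In particular, for a poset $J$, the functor $\int\colon\Fun(J,\Sp)\to\Cat_\infty$ that takes a diagram to the total $\infty$-category of its left fibration is faithful.
\end{lemma}
\begin{proof}
The space $\Map_{/B}(X,Y)$ is a fibre of $\Map(X,Y)\to\Map(X,B)$, hence a union of components.
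For the second claim, $\Fun(J,\Sp)$ is a full subcategory of $(\Cat_\infty)_{/J}$.
\end{proof}

We now isolate what it means to add one level of data to a structure.

\begin{defin}[Layer]\label{layer}
A functor $\pi\colon\C'\to\C$ is a \textbf{layer} if there are functors $Z,W,B\colon\C'\to\Sp$, a natural transformation $W\to B$, and a pullback square
\[
\xymatrix{
\Map_{\C'}(M,N)\ar[r]\ar[d]_{\pi}&\Map(ZM,WN)\ar[d]\\
\Map_{\C}(\pi M,\pi N)\ar[r]&\Map(ZM,BN)
}
\]
natural in $M,N\in\C'$, whose right side is induced by $W\to B$.
A \textbf{tower of level $d$} is a sequence of layers $\Tw_d\to\dots\to\Tw_0\to\Tw_{-1}=*$.
\end{defin}

\begin{exam}[Sorts]\label{sorts}
Let $\partial\colon\C\to\Sp$ be any functor.
Let $\C'$ be the comma $\infty$-category of objects $M\in\C$ equipped with a space $E$ and a map $E\to\partial M$.
This adds a sort in context $\partial$.
We have
\[
\Map_{\C'}\big((M,E),(N,F)\big)=\Map_\C(M,N)\times_{\Map(E,\partial N)}\Map(E,F),
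\]
so $\C'\to\C$ is a layer, with $Z=W$ the total space of the new sort and $B=\partial$.
Any set of sorts, in contexts $\partial_i$, can be added in one layer by taking $\partial=\coprod_i\partial_i$.
\end{exam}

\begin{exam}[Operations]
Let $Q\to P$ be a map of arbitrary functors $\C\to\Sp$.
Let $\C'$ consist of objects $M$ equipped with a section of $QM\to PM$.
A morphism of $\C'$ is a morphism $M\to N$ together with a homotopy over $PN$ between the two resulting maps $PM\to QN$.
So $\C'\to\C$ is a layer, with $Z=P$ and with $W\to B$ the diagonal $Q\to Q\times_PQ$.
Operations, equations and higher coherence laws are all of this form.
\end{exam}

\begin{exam}[Signatures]\label{signatures}
A FOLDS signature is an inverse category $\L$, whose objects are the sorts.
A sort has \emph{level} $0$ if it depends on nothing, and otherwise has level one more than the largest level on which it depends.
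We put $\Str(\L)=\Fun(\L,\Sp)$.
This is built by adding the sorts one level at a time as in Example \ref{sorts}, the contexts being the matching objects.
For instance, $\SST_n$ has one sort at each level $0,\dots,n$.

A $\FOLiso$-signature \cite{Tse} also has logical sorts for identity, reflexivity and transport, on which the non-logical sorts may depend.
In $\Sp$ identity types are diagonals, and reflexivity and transport are supplied by the universal property of pullbacks.
So every context is still obtained from the earlier non-logical sorts by finite limits, and is a functor of them.
Adding the non-logical sorts level by level gives a tower.
We let $\Str(\L)$ be the full subcategory of its top on which the prescribed $h$-levels hold.
Its objects are the homotopy $\L$-structures of \cite{Tse}, interpreted in spaces.
\end{exam}

\begin{defin}[Coherence Dimension]
The \textbf{coherence dimension} $\dim\C$ is the least $d\geq0$ such that $\C$ has a faithful functor to the top of a tower of level $d$.
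It is $\infty$ if there is no such $d$.
\end{defin}

A faithful functor $\C\to\D$ gives $\dim\C\leq\dim\D$.
If the non-logical sorts of $\L$ have level at most $d$, then $\dim\Str(\L)\leq d$.
So Theorem A is a matter of bounding $\dim$ from below.

\section{Essential Cubes}\label{cubes}

We will define a property of $n$-cubes of spaces, show that no cube of mapping spaces in a tower of level less than $n$ has it, and then exhibit a cube that does.

\begin{notation}
Fix $n\geq1$ and let $\square=[1]^n$, with initial vertex $0$.
Let $\Gamma$ be Higman's group and $A=B\Gamma$.
All we use is that $\Gamma$ is countably infinite \cite{Hig} and that $A$ is equivalent to a finite acyclic complex \cite{DV}.

Let $I=A^{\triangleright}$.
This is the category with objects $0$ and $1$, where $0$ has endomorphism monoid $\Gamma$ and $1$ is terminal.
We write $p$ both for the projection $I\to[1]$ and for its power $I^n\to\square$.
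We write $p_i$ for the functor out of $I^n$ that applies $p$ in the $i$th coordinate only.
\end{notation}

\begin{construction}
In $\Fun(I,\Sp_*)$ consider the representables $h_0=I(0,-)_+$ and $h_1=I(1,-)_+$, and the constant diagram $S^0$.
There are maps $h_1\to h_0\to S^0$, and we let $u$ be the cofibre of their composite.
Listing the values at $0$ and $1$,
\[
h_1=(*\to S^0),\qquad h_0=(\Gamma_+\to S^0),\qquad u=(S^0\to *).
\]
Put $w=\Sigma h_0$, and let $\theta\colon u\to w$ be the connecting map $u\to\Sigma h_1$ followed by $\Sigma h_1\to\Sigma h_0$.
Taking external smash products, define
\[
R_i=u^{\wedge i}\wedge w^{\wedge(n-i)}\in\Fun(I^n,\Sp_*).
\]
Applying $\theta$ in one coordinate at a time gives maps $R_n\to\dots\to R_1\to R_0$.
We call precomposition with them \emph{restriction}.
\end{construction}

\begin{defin}[Essential Cube]
A \textbf{marking} of a cube $M\colon\square\to\Sp$ is a point of $\lim_{I^n}p^*M$.
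It makes $p^*M$ a diagram of pointed spaces.
The cube $M$ is \textbf{essential} if, for some marking, there is a pointed map $R_0\to p^*M$ whose restriction to $R_n$ is not null.
\end{defin}

\begin{lemma}\label{transfer}
Let $f\colon M\to M'$ be a map of cubes that is an objectwise monomorphism or has a retraction.
If $M$ is essential then so is $M'$.
\end{lemma}
\begin{proof}
Give $M'$ the image of the marking.
Then $p^*f$ is a monomorphism of pointed diagrams, or has a pointed retraction.
Either way it is injective on homotopy classes of maps out of $R_n$.
\end{proof}

\begin{lemma}\label{degenerate}
Let $N\colon I^n\to\Sp_*$ and $1\leq i\leq n$. Suppose that either
\begin{enumerate}
\item[(a)] $N(a)$ is contractible whenever $a_i=1$, or
\item[(b)] $N$ factors through $p_i$.
\end{enumerate}
Then every map $R_{i-1}\to N$ has null restriction to $R_i$.
\end{lemma}
\begin{proof}
Both hypotheses survive taking pointed mapping spaces out of a fixed diagram in the other $n-1$ coordinates.
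By adjunction we may therefore assume $n=1$.
Let $x\colon w\to N$ be given.

In case (a), $\Map(\Sigma h_1,N)=\Omega N(1)$ is contractible, and $\theta$ factors through $\Sigma h_1$.

In case (b), write $N=p^*N'$.
Then $x$ is a point of $\Omega N'(0)$.
Since $0$ is initial in $[1]$, this point defines a map to $N'$ from the constant diagram $S^1$.
Hence $x$ factors through $\Sigma h_0\to S^1$.
The composite $u\to\Sigma h_1\to S^1$ consists of two consecutive maps in a cofibre sequence, so $x\theta$ is null.
\end{proof}

The next lemma is the only place in the lower bound where acyclicity is used.

\begin{lemma}[``One layer accounts for one step'']\label{key}
Let $Z\colon\square^{\op}\to\Sp$ be a cube and $W\to B$ a map of spaces.
Choose a marking of $\Map(Z(-),W)$, give $\Map(Z(-),B)$ its image, and let $F$ be the fibre of
\[
p^*\Map(Z(-),W)\longrightarrow p^*\Map(Z(-),B).
\]
Then, for every $i$, every map $R_{i-1}\to F$ has null restriction to $R_i$.
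\end{lemma}
\begin{proof}
Every $Z(e)$ maps to $Z(0)$, so $Z$ is a coproduct of cubes indexed by $\pi_0Z(0)$.
The marking and $F$ decompose as the corresponding products, and a map into a product is null if its coordinates are.
So we may assume that $Z(0)$ is connected.

If $Z(e)$ is empty whenever $e_i=1$, then Lemma \ref{degenerate}(a) applies.
Suppose not.
We claim that the marking is then pulled back along $p_i$.
Given this, the displayed map of pointed diagrams is pulled back along $p_i$.
So is its fibre $F$, and Lemma \ref{degenerate}(b) applies.

For $\epsilon=0,1$, let $T_\epsilon$ be the colimit over $(I^{n-1})^{\op}$ of the restriction of $p^*Z$ to the face $a_i=\epsilon$.
The space $T_1$ is non-empty by assumption.
The space $T_0$ is connected, because each term of its diagram maps to the connected term $Z(0)$.
A marking is a map to $W$ from
\[
T=\colim_{(I^n)^{\op}}p^*Z\simeq T_1\sqcup_{A\times T_1}(A\times T_0),
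\]
where we have used $I\simeq(A\times[1])\sqcup_{A\times\{1\}}*$.
The corresponding colimit over the codomain of $p_i$ is $T_0$.
So it suffices to show that $T\to T_0$ is an equivalence.

Its fibre over $t$ is the join $A*E$, where $E$ is the fibre of $T_1\to T_0$ over $t$.
As $T_0$ is connected and $T_1$ is non-empty, $E$ is non-empty.
Hence $A*E\simeq\Sigma(A\wedge E)$ is simply connected and acyclic, and therefore contractible.
\end{proof}

\begin{theo}[Lower Bound]\label{bound}
Let $K\colon\square^{\op}\to\C$ be an $n$-cube and $X$ an object of $\C$.
If $\Map_\C(K(-),X)$ is essential, then $\dim\C\geq n$.
\end{theo}
\begin{proof}
Suppose $\dim\C=d<n$.
By Lemma \ref{transfer} we may assume that $\C$ is the top of a tower $\Tw_d\to\dots\to\Tw_{-1}$.
Choose any marking.
Taking the images of $K$, $X$ and the marking in each $\Tw_j$ gives pointed diagrams
\[
N_j=p^*\Map_{\Tw_j}(K(-),X),\qquad N_d\to\dots\to N_0\to N_{-1}=*.
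\]
By Definition \ref{layer}, the fibre $F_j$ of $N_j\to N_{j-1}$ has the form considered in Lemma \ref{key}.

Let $x\colon R_0\to N_d$ be any map.
We show by induction on $j\leq d+1$ that the composite $R_j\to R_0\to N_d\to N_{j-1}$ is null.
This is clear for $j=0$.
If it holds for some $j\leq d$, then $R_j\to N_j$ lifts to $F_j$.
The lift has null restriction to $R_{j+1}$ by Lemma \ref{key}, which proves the claim for $j+1$.
Thus $x$ has null restriction to $R_{d+1}$, and hence to $R_n$.
So the cube is not essential.
\end{proof}

\begin{prop}[``Essential cubes exist'']\label{exist}
There is an essential $n$-cube whose values are connected $n$-truncated spaces with countable homotopy groups.
\end{prop}
\begin{proof}
Let $k=\mathbb{F}_2$.
Let $\widetilde C\colon\Sp_*\to D(k)$ be the reduced chains functor and $\Omega^\infty$ its right adjoint, both applied objectwise to diagrams.
Put $U=\widetilde Cu$, $P=\widetilde Ch_0$ and $\xi=\widetilde C\theta\colon U\to P[1]$.

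First, $\xi\neq0$.
Otherwise $\widetilde Ch_1\to P$ would extend along $\widetilde Ch_1\to\widetilde CS^0$ to a map from the constant diagram $k$ to $P=(k\Gamma\to k)$.
This map is the identity at the object $1$.
So it picks out a $\Gamma$-invariant element of $k\Gamma$ of augmentation $1$.
There is none, since $\Gamma$ is infinite.

Next, the external power $\xi^{\boxtimes n}$ is non-zero.
For $Y\colon I\to D(k)$, the cofibre sequence defining $u$ gives
\[
\RHom(U,Y)\simeq\fib\big(\textstyle\lim_IY\to Y(1)\big)\simeq\fib\big(Y(0)\to Y(1)\big)^{h\Gamma}.
\]
As $A$ is a finite complex this is a finite limit, so it commutes with tensoring by any complex.
Working one coordinate at a time, the external product
\[
\RHom(U,P)^{\otimes n}\longrightarrow\RHom(U^{\boxtimes n},P^{\boxtimes n})
\]
is therefore an equivalence.
Over a field, a tensor power of a non-zero class is non-zero.

Let $N=\Omega^\infty\widetilde CR_0$, so that $N(a)=K(k[I^n(0,a)],n)$, and let $x\colon R_0\to N$ be the unit.
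The restriction of $x$ to $R_n$ is adjoint to $\xi^{\boxtimes n}$, so it is not null.

It remains to pass from $N$ to a cube.
The functor $p\colon I^n\to\square$ is the left fibration classified by $Q(e)=\prod_{e_i=0}A$.
Let $M=p_!N$ be the left Kan extension of the unpointed diagram underlying $N$.
Then $M(e)$ fibres over $Q(e)$ with fibre $N(e)$, so its values are as required.
Mark $M$ by $*\to N\to p^*M$.
We obtain a fibre sequence of pointed diagrams
\[
N\longrightarrow p^*M\longrightarrow p^*Q,
\]
and the base point of $N$ gives a pointed section of the second map.
Apply $\Map(R_n,-)$.
By the long exact sequence and the section, a map $R_n\to N$ that becomes null in $p^*M$ is already null.
So $R_0\to N\to p^*M$ shows that $M$ is essential.
\end{proof}

\section{Coherence Dimension of Categories and Monoids}\label{lower}

\begin{notation}
In this section and the next, $M$ is the cube of Proposition \ref{exist}.
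We write $y(e)=\square(e,-)$, so that $\Map(y(-),M)\simeq M$ in $\Fun(\square,\Sp)$.
\end{notation}

By Theorem \ref{bound}, the full subcategory of $\Fun(\square,\Sp)$ on $M$ and the $y(e)$ has coherence dimension at least $n$.
We now locate this configuration in other $\infty$-categories.

\begin{theo}\label{sst}
$\dim\SST_n=n$, and $\dim\SST=\infty$.
\end{theo}
\begin{proof}
The upper bound is Example \ref{signatures}.
Let $F$ be the poset of faces of $\Delta^n$.
The assignment $e\mapsto\{0\}\cup\{i:e_i=0\}$ is a full embedding $\square\to F^{\op}$.
Left Kan extension along it is a fully faithful functor
\[
\Fun(\square,\Sp)\to\Fun(F^{\op},\Sp)\simeq(\SST_n)_{/\Delta^n}\simeq\SST_{/\Delta^n}.
\]
The forgetful functors from these slices are faithful by Lemma \ref{slice}.
\end{proof}

\begin{theo}\label{cat}
$\dim\Cat_n=n$, and $\dim\Cat_\infty=\infty$.
Moreover the truncated nerve $\Cat_n\to\SST_n$ is faithful.
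\end{theo}
\begin{proof}
The faithful functor $\int$ of Lemma \ref{slice} takes diagrams of $n$-truncated spaces to $(n,1)$-categories.
This gives the lower bounds.

The semisimplicial nerve $\Cat_\infty\to\SST$ is faithful: it identifies functors with those semisimplicial maps that preserve invertible edges \cite{Har}.
Let $D$ be an $(n,1)$-category and $m>n$.
Each fibre of the matching map $\Map(\Delta^m,D)\to\Map(\partial\Delta^m,D)$ is empty or is an $(m-1)$-fold loop space of a mapping space of $D$.
So the matching map is a monomorphism.
Hence the space of extensions to dimension $m$ of a map into the nerve of $D$, given in dimensions below $m$, is empty or contractible.
It follows that $\Cat_n\to\SST_n$ is faithful.
\end{proof}

\begin{theo}\label{monoids}
For $1\leq k\leq\infty$, the $\infty$-category of $E_k$-monoids in spaces has infinite coherence dimension.
\end{theo}
\begin{proof}
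Let $P$ be the commutative monoid $\mathbb{N}^n$.
A space with a $P$-action gives a cube, by restriction along the functor $\square\to BP$ that sends the edges in direction $i$ to the $i$th generator.
For an $E_k$-monoid $X$, each homomorphism $P\to X$ makes $P$ act on $X$ by left multiplication.
This gives a $P$-action on $\Map(P,X)\times X$, natural in $X$.
The functor $X\mapsto\Map(P,X)\times X$ is corepresented by the coproduct of $P$ with the free $E_k$-monoid on a point.
By the Yoneda lemma, the associated cube is $\Map(K(-),X)$ for a fixed cube $K$ of $E_k$-monoids.

Extend $M$ to the poset $(\mathbb{N}^n,\leq)$ by $a\mapsto M(\min(a,1))$, taking the minimum in each coordinate.
This makes $Y=\coprod_{a}M(\min(a,1))$ a $P$-space, and $M$ maps by a monomorphism to its associated cube.
Let $X$ be the free $E_\infty$-algebra under $P$ on the $P$-module $Y$.
As a $P$-space it is the disjoint union of $P$, $Y$ and the higher symmetric powers of $Y$ over $P$.
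Since $P$ is discrete and $P\to X$ is a monomorphism, the component of this map in $\Map(P,X)$ is contractible.
So $Y$ is a union of components of the $P$-space $\Map(P,X)\times X$.
We obtain a monomorphism $M\to\Map(K(-),X)$.
By Lemma \ref{transfer} and Theorem \ref{bound} the dimension is at least $n$, and $n$ was arbitrary.
\end{proof}

\section{Elementary Embeddings}\label{elementary}

A translation between first-order theories may use negation and quantifiers, and then it need not act on all homomorphisms.
It does act on elementary embeddings.
We will now show that the obstruction is already visible there.

\begin{terminology}
Through its nerve, an $\infty$-category $C$ is a structure for the infinite signature with one non-logical sort in each dimension.
Each $\FOLiso$-context $\Xi$ determines a space $\Xi(C)$, built by finite limits from the spaces $\Map(\Delta^m,C)$.
So $C\mapsto\pi_0\Xi(C)$ preserves filtered colimits.
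Each formula in context $\Xi$ defines a subset of $\pi_0\Xi(C)$, invariant under equivalences, and existential quantification is direct image along a projection of contexts.

A functor is an \emph{elementary embedding} if it preserves and reflects all these subsets.
We write $\Cat_n^{\el}$ and $\Cat_\infty^{\el}$ for the subcategories of elementary embeddings.
Elementary embeddings of $\L$-structures are defined in the same way.
\end{terminology}

The maps in the cube $\int y(-)$ are not elementary.
We correct this by placing the cube inside a homogeneous structure.

\begin{construction}
A \emph{pattern} $\FF$ consists of sets $T,U_1,\dots,U_n$ and a function $\varepsilon\colon(\coprod_iU_i)\times T\to\{0,1\}$.
Let $J(\FF)=\prod_iU_i^{\triangleright}$, where $U_i^{\triangleright}$ is the discrete poset $U_i$ with a top element $\infty$ adjoined.
Put $\varepsilon(\infty,t)=1$.
Each $t\in T$ then gives a monotone map
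\[
q_t\colon J(\FF)\to\square,\qquad q_t(j)=(\varepsilon(j_i,t))_i.
\]
A choice of point in $M(0)$ makes $M$ a cube of pointed spaces, which we represent by a strict cube of pointed Kan complexes.
Using these base points, define
\[
Y(\FF)=\colim_{T_0\subset T\text{ finite}}\ \prod_{t\in T_0}q_t^*M,\qquad C(\FF)=\textstyle\int Y(\FF).
\]
Then $C$ is a functor from patterns and their embeddings to $\Cat_n$, and it preserves directed unions.
\end{construction}

\begin{terminology}
A countable pattern is \emph{generic} if it has the following two properties.
Every $\{0,1\}$-valued function on a finite subset of $T$ is realized by infinitely many elements of each $U_i$.
Every such function on a finite subset of $\coprod_iU_i$ is realized by infinitely many elements of $T$.
By the usual back-and-forth argument, an isomorphism between finite subpatterns of a generic pattern extends to an automorphism.
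\end{terminology}

\begin{lemma}\label{TV}
If $\FF\subset\GG$ are generic patterns, then $C(\FF)\to C(\GG)$ is elementary.
\end{lemma}
\begin{proof}
We argue by induction on formulas, as in the Tarski--Vaught test.
Only the reflection of an existential formula needs comment.
Let $\Xi'$ extend $\Xi$ by one variable and let $a\in\pi_0\Xi(C\FF)$.
Suppose that $b\in\pi_0\Xi'(C\GG)$ satisfies $\phi$ and lies over the image of $a$.

Choose a finite $\FF_0\subset\FF$ such that $a$ comes from some $a_0\in\pi_0\Xi(C\FF_0)$.
Choose a finite $\FF_1$ with $\FF_0\subset\FF_1\subset\GG$ such that $b$ comes from an element of $\pi_0\Xi'(C\FF_1)$ lying over the image of $a_0$.
Since $\FF$ is generic, $\FF_1$ embeds in $\FF$ over $\FF_0$.
Extend this embedding to an automorphism $g$ of $\GG$.
Then $gb$ satisfies $\phi$, and it is the image of an element of $\pi_0\Xi'(C\FF)$ lying over $a$.
That element satisfies $\phi$ by the inductive hypothesis.
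\end{proof}

\begin{theo}\label{catel}
$\dim\Cat_n^{\el}=n$, and $\dim\Cat_\infty^{\el}=\infty$.
\end{theo}
\begin{proof}
The upper bound follows from Theorem \ref{cat}.

Take a generic pattern $\GG=(T,U_1,\dots,U_n,\varepsilon)$.
Choose $t\in T$ and $u_i\in U_i$ with $\varepsilon(u_i,t)=0$.
For $e\in\square$, let $\FF(e)$ be the subpattern consisting of $T\setminus\{t\}$, all $u$ with $\varepsilon(u,t)=1$, and those $u_i$ for which $e_i=0$.
Each $\FF(e)$ is generic.
By Lemma \ref{TV}, $K(e)=C(\FF(e))$ defines a cube $\square^{\op}\to\Cat_n^{\el}$, and its canonical maps to $X=C(\GG)$ are elementary.

Write $J=J(\FF(0))$ and $Y=Y(\FF(0))$, and let $q\colon J\to\square$ be the restriction of $q_t$.
It has a section $s$, where $s(e)_i$ is $u_i$ if $e_i=0$ and $\infty$ otherwise.
Consider the functor
\[
\Phi\colon\Fun(\square,\Sp)\to\Fun(J,\Sp),\qquad\Phi(E)=q^*E\times Y.
\]
Since $J(\FF(e))=\{j\in J:q(j)\geq e\}$, we have $K(e)=\int\Phi y(e)$.
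Also $\Phi M$ is the restriction of $Y(\GG)$ to $J$, so $\int\Phi M$ is a full subcategory of $X$.
We obtain maps of cubes
\[
M\simeq\Map(y(-),M)\xrightarrow{\ \alpha\ }\Map(\Phi y(-),\Phi M)\xrightarrow{\ \beta\ }\Map_{\Cat_n}(K(-),X).
\]
The map $\beta$ is a monomorphism, by Lemma \ref{slice}.
Since $Y$ is pointed, $E$ is a natural retract of $s^*\Phi E=E\times s^*Y$.
So $\alpha$ has a retraction.

Let $M'$ be the union of the components that meet the image of $\alpha$.
Then $M$ is a retract of $M'$, so $M'$ is essential.
Each $M(e)$ is connected, and $\beta\alpha$ takes its base point to the canonical map $K(e)\to X$.
So $\beta$ restricts to a monomorphism $M'\to\Map_{\Cat_n^{\el}}(K(-),X)$.
Lemma \ref{transfer} and Theorem \ref{bound} finish the proof.
\end{proof}

Theorems \ref{sst}, \ref{cat}, \ref{monoids} and \ref{catel} together prove Theorem A.
We record the consequence for $\FOLiso$.

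\begin{cor}[``$(\infty,1)$-categories are not axiomatizable'']
Let $\mathbb{T}$ be any $\FOLiso$-theory over a signature with finitely many non-logical sorts.
The $\infty$-category of models of $\mathbb{T}$ and homomorphisms is not equivalent to $\Cat_\infty$.
The $\infty$-category of models of $\mathbb{T}$ and elementary embeddings is not equivalent to $\Cat_\infty^{\el}$.
\end{cor}
\begin{proof}
Both $\infty$-categories of models are subcategories of some $\Str(\L)$ of finite coherence dimension.
\end{proof}

\begin{remark}
For ordinary theories, an equivalence between the categories of models and elementary embeddings is called a \emph{categorical equivalence}.
It is implied by definitional equivalence and by Morita equivalence \cite{BH}.
Note also that the obstruction is not one of size.
For each $n$ it involves only $2^n+1$ countable $(n,1)$-categories.
\end{remark}

\section{Diagrams as Group Actions}\label{actions}

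The cube $M$ has acyclic groups inside its fundamental groups.
We will now show that diagrams of $2$-connected spaces behave quite differently.

\begin{notation}
We write $\Conn$ for the pointed $2$-connected spaces.
They are closed in $\Sp_*$ under colimits and under smash product with arbitrary pointed spaces.
For a set $V$, we write $J_V$ for the poset of its finite subsets.
If $K$ is a semisimplicial set in which every simplex has distinct vertices, $\Face(K)$ is its poset of simplices.
We also regard such a $K$ as a simplicial set.
\end{notation}

We begin with a standard reduction.

\begin{lemma}\label{subdivision}
For $K$ as above and any $\D$, restriction along the first-vertex map gives a fully faithful functor $\Fun(K,\D)\to\Fun(\Face(K)^{\op},\D)$.
For every small $\infty$-category $J$ there is an infinite set $V$ and a fully faithful functor $\Fun(J,\Conn)\to\Fun(J_V^{\op},\Conn)$.
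\end{lemma}
\begin{proof}
For $K=\Delta^m$ the first-vertex map has the fully faithful left adjoint $i\mapsto\{i,\dots,m\}$, so it is a localization.
In general the restriction functor is the limit of these fully faithful functors over the simplices of $K$.

Every small $\infty$-category is a localization of a poset $P$ (\cite{BK}, \cite[\S6.3.7]{Ker}).
Apply the first claim to the complex $K$ of finite chains in $P$.
For any infinite $V\supset P$, the poset $\Face(K)^{\op}$ is full in $J_V^{\op}$, so left Kan extension along the inclusion is fully faithful.
\end{proof}

In the next two lemmas $\Lambda$ is a torsion-free abelian group of infinite rank.

\begin{lemma}\label{split}
Let $F$ be a functor from families $(U_v)_{v\in V}$ of pointed sets to $\Conn$ that preserves directed unions.
Suppose that $\Lambda$ acts on each $U_v$, freely away from the base point.
Then $F(*)^{h\Lambda}\to F(U)^{h\Lambda}$ is an equivalence.
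\end{lemma}
\begin{proof}
Let $O=\coprod_v(U_v\setminus *)$.
For $D\subset O$, let $e_D$ be the endomorphism of $\pi_tF(U)$ induced by collapsing $O\setminus D$ to the base points.
Then $e_De_{D'}=e_{D\cap D'}$, and each element is fixed by $e_D$ for some finite $D$.
By M\"obius inversion, the operators $\sum_{D'\subset D}(-1)^{|D\setminus D'|}e_{D'}$ for finite $D$ are orthogonal idempotents, and their images $L_D$ satisfy
\[
\pi_tF(U)=\pi_tF(*)\oplus L,\qquad L=\bigoplus_{D\neq\varnothing}L_D.
\]
Since $\Lambda$ is torsion-free, it acts freely on the non-empty finite subsets of $O$.
So, over any subgroup $\mathbb{Z}^r\subset\Lambda$, the module $L$ is induced from the trivial group.
By Poincar\'e duality and Shapiro's lemma,
\[
H^s(\mathbb{Z}^r;L)\cong H_{r-s}(\mathbb{Z}^r;L)=0\qquad\text{for }s<r.
\]
The Hochschild--Serre spectral sequence gives $H^s(\Lambda;L)=0$ for $s<r$.
As $r$ is arbitrary, $F(*)\to F(U)$ induces an isomorphism on $H^s(\Lambda;\pi_t)$ for all $s$ and $t$.

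A pointed simply connected space $X$ has natural fibre sequences
\[
\tau_{\leq t}X\to\tau_{\leq t-1}X\to K(\pi_tX,t+1),
\]
in which the last term is the $(t+1)$-truncation of the cofibre of the first map.
The homotopy groups of $K(\pi_tX,t+1)^{h\Lambda}$ are groups $H^s(\Lambda;\pi_tX)$.
The result follows by induction on $t$ and passage to the limit.
\end{proof}

\begin{lemma}\label{wide}
Let $X_0\to X_1$ be a map in $\Conn$.
For a set $U$, let $Y(U)$ be the coproduct under $X_0$ of $U$ copies of $X_1$.
If $\Lambda$ acts freely on $U$, then $Y(\varnothing)^{h\Lambda}\to Y(U)^{h\Lambda}$ is an equivalence.
\end{lemma}
\begin{proof}
For any set $U$, the $(m+1)$-cube $D\mapsto Y(U\sqcup D)$, indexed by $D\subset[m]$, is strongly cocartesian.
Its edges are maps between $2$-connected spaces, so they are $2$-connected.
By the higher Blakers--Massey theorem \cite[Theorem 2.3]{Goo}, the cube is $(m+2)$-cartesian.
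The limit of the punctured cube is the $m$th partial totalization of the cosimplicial space $Y(U\sqcup[\bullet])$.
Hence $Y(U)\to\operatorname{Tot}Y(U\sqcup[\bullet])$ is an equivalence, naturally in $U$ and including $U=\varnothing$.

Homotopy fixed points commute with totalization.
So it suffices to show that $Y([m])^{h\Lambda}\to Y(U\sqcup[m])^{h\Lambda}$ is an equivalence for each $m$.
This is Lemma \ref{split} for the functor $U'\mapsto Y(U'\vee[m])$ of one pointed set, evaluated at $U'=U_+$.
\end{proof}

\begin{construction}
Every abelian group is the centre of an acyclic group \cite{BDH}.
Choose an acyclic group $H$ whose centre is the multiplicative group $\mathbb{Q}_{>0}$.
Let $N$ be a sum of infinitely many copies of $\mathbb{Z}H\otimes_{\mathbb{Z}[\mathbb{Q}_{>0}]}\mathbb{Q}$.
This is an infinite-dimensional rational representation of $H$ on which the centre acts by scalars.

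The group $N\rtimes H$ is acyclic.
Indeed, for $r>0$ the group $H_r(N;\mathbb{Z})=\bigwedge^rN$ is a rational vector space on which the central element $2$ acts as $2^r$.
Central elements act trivially on group homology, so $H_*(H;H_r(N))=0$.

For an infinite set $V$, let $H_V$ be the group of functions $V\to H$ that are constant outside a finite set.
It is a directed union of finite powers of $H$, so it is acyclic.
For $S\subset V$ put $N_S=\bigoplus_{v\in S}N$, and let $H_V$ act coordinatewise.
Define
\[
G=N_V\rtimes H_V,\qquad G_S=N_S\rtimes H_V\cong(N\rtimes H)^S\times H_{V\setminus S}\quad(S\in J_V).
\]
Each $G_S$ is acyclic.
The $G$-sets $T(S)=G/G_S=N_V/N_S$ form a covariant functor on $J_V$.
\end{construction}

\begin{theo}[``Diagrams are group actions'']\label{groupaction}
For every small $\infty$-category $J$ there is a discrete group $G$ and a fully faithful functor $\Fun(J,\Conn)\to\Fun(BG,\Conn)$.
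\end{theo}
\begin{proof}
By Lemma \ref{subdivision} we may take $J=J_V^{\op}$.
The functor
\[
\Phi(X)=\int^{S\in J_V}X(S)\wedge T(S)_+
\]
from $\Fun(J_V^{\op},\Sp_*)$ to $\Fun(BG,\Sp_*)$ preserves $2$-connected values.
Its right adjoint takes $E$ to the diagram $S\mapsto E^{hG_S}$.
So we fix $X$ with values in $\Conn$ and $S\in J_V$, and we must show that the unit $X(S)\to\Phi(X)^{hG_S}$ is an equivalence.

Let $U$ be a family consisting of sets $U_v$ for $v\in S$ and pointed sets $U_v$ for $v\notin S$.
Let $T_U(S')$ be the set of those elements of $\prod_{v\notin S'}U_v$ whose coordinates are almost all base points.
This is a functor of $S'\in J_V$ by projection.
Put
\[
E(U)=\int^{S'}X(S')\wedge T_U(S')_+\in\Conn.
\]
Let $U^{\min}$ have $U_v=\varnothing$ on $S$ and $U_v=*$ elsewhere.
For $R\subset S$, let $U^R$ have $U_v=\varnothing$ on $S\setminus R$ and $U_v=N$ elsewhere, pointed at $0$ outside $S$.
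The group $G_S$ acts on these families, affinely in the coordinates in $S$ and linearly in the others.

We have $T_{U^{\min}}=J_V(S,-)$, so $E(U^{\min})=X(S)$ with the trivial action.
We also have $E(U^S)=\Phi(X)$.
The inclusion $U^{\min}\subset U^S$ picks out the coset $G_S\in T(S)$, so the unit is the composite
\[
X(S)\longrightarrow\Map(BG_S,X(S))=E(U^{\min})^{hG_S}\longrightarrow E(U^S)^{hG_S}.
\]
The first map is an equivalence, since $G_S$ is acyclic and $X(S)$ is simply connected.

We factor the second map through $U^{\min}\subset U^\varnothing$ and then through inclusions $U^R\subset U^{R\cup\{v\}}$.
For each step it suffices to obtain an equivalence on the homotopy fixed points of some normal subgroup of $G_S$.

For the first step, take the subgroup $\mathbb{Q}_{>0}\subset H_{V\setminus S}$ of constant functions with central value.
It is central in $G_S$ and acts freely on $U_v\setminus0$ for each $v\notin S$.
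So Lemma \ref{split} applies.

For the step $U^R\subset U^{R\cup\{v\}}$, take the normal subgroup $N_{\{v\}}$.
It acts freely on $U_v=N$ and trivially on the other members of the family.
With those members fixed, $T_U(S')$ is independent of $U_v$ if $v\in S'$, and is the product of $U_v$ with a fixed set otherwise.
In both cases it is the coproduct of $U_v$ copies of its value at a singleton, under its value at $\varnothing$.
Coends preserve colimits, so the same holds for $E(U)$.
So Lemma \ref{wide} applies.
\end{proof}

\section{Examples and Applications}\label{applications}

The group $G$ in Theorem \ref{groupaction} depends on $J$.
To reach a fixed signature we make it part of the structure, in such a way that homomorphisms cannot move it.

\begin{terminology}
An $\infty$-category is \emph{spatial} if, for some connected space $B$, it embeds fully in the $\infty$-category of connected spaces under $B$.
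Full subcategories of spatial $\infty$-categories are spatial.
If $\C$ is spatial then so is every $\C_{Z/}$, with $B$ replaced by the image of $Z$.
\end{terminology}

\begin{prop}[``Three sorts suffice'']\label{three}
Every spatial $\infty$-category embeds fully in $\SST_2$.
\end{prop}
\begin{proof}
By the Kan--Thurston theorem \cite{KT}, there is a discrete group $\Pi$ and a map $B\Pi\to B$ with acyclic fibres.
Its codiagonal has as fibres the suspensions of these fibres, which are contractible.
So the map is an epimorphism, and $\Sp_{B/}\to\Sp_{B\Pi/}$ is fully faithful.
We may therefore assume $B=B\Pi$.

There are arbitrarily large simple graphs whose only endomorphism is the identity \cite{PT}.
Their components have the same property and are pairwise non-isomorphic, so there are arbitrarily large connected ones.
Choose one with infinitely many edges, and at least $|\Pi|$ of them.
Regard it as a semisimplicial set $R$ with two opposite edges for each edge of the graph.
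Then there is a map $\rho\colon|R|\to B\Pi$ that is surjective on $\pi_1$.
The space of endomorphisms of $B\Pi$ under $|R|$ is the set of endomorphisms of $\Pi$ under $\pi_1|R|$, which is a point.

Form a semisimplicial set $K$ from $R$ as follows.
Add a vertex $b$, an edge $r\to b$ for each vertex $r$, and a triangle $(r,r',b)$ for each edge $r\to r'$.
Then add a vertex $c$ and an edge $b\to c$.
An endomorphism of $K$ takes triangles to triangles, so it fixes $b$ and preserves $R$.
It is therefore the identity on $R$.
It fixes $c$, because only one edge leaves $b$.
So $K$ has no endomorphism other than the identity.

Diagrams $K\to\Sp$ with contractible values on $R$ are the same as arrows in $\Sp_{|R|/}$.
Send a connected space $Y$ under $B\Pi$ to the arrow $B\Pi\to Y$.
Since $B\Pi$ has a contractible space of endomorphisms in $\Sp_{|R|/}$, this functor is fully faithful.
Follow it by the fully faithful functor of Lemma \ref{subdivision},
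\[
\Fun(K,\Sp)\to\Fun(\Face(K)^{\op},\Sp)\simeq(\SST_2)_{/K}.
\]
Our diagrams have connected values, so each resulting object $E$ has $\pi_0E=K$.
Hence $\Map(E,K)=\Map(K,K)$ is a point.
So forgetting the map to $K$ does not change the mapping spaces between these objects.
\end{proof}

\begin{prop}\label{loops}
Let $\C$ be a pointed presentable $\infty$-category in which every object $X$ is the geometric realization of the \v Cech nerve of $0\to X$.
Then $\C$ embeds fully in $\Fun(J,\Conn)$ for some small $J$.
\end{prop}
\begin{proof}
The \v Cech nerve defines a functor $\Omega\colon\C\to\Grp(\C)$ to group objects, right adjoint to geometric realization.
By hypothesis the counit is an equivalence, so $\Omega$ is fully faithful.
It also preserves products, so we can iterate and obtain a full embedding of $\C$ in $\Grp^3(\C)=\Grp(\Grp(\Grp(\C)))$.

For a small dense subcategory $\C_0$, the restricted Yoneda functor $\C\to\Fun(\C_0^{\op},\Sp)$ is fully faithful and preserves products.
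So $\Grp^3(\C)$ embeds fully in $\Fun(\C_0^{\op},\Grp^3(\Sp))$.
Delooping three times identifies $\Grp^3(\Sp)$ with $\Conn$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Proposition \ref{three} it suffices to show that each $\infty$-category in the list is spatial.

(1) By Theorem \ref{groupaction} it is enough to consider $\Fun(BG,\Conn)$.
Its objects are retractive spaces $BG\to Y\to BG$ with $2$-connected fibres.
The map $BG\to Y$ is an equivalence on $1$-truncations, so $\Map_{BG/}(Y,BG)$ is contractible.
Hence forgetting the retraction is fully faithful.

(2) In a stable $\infty$-category the \v Cech nerve of $0\to X$ has realization $\Sigma\Omega X\simeq X$.
Apply Proposition \ref{loops} and (1).

(3) Non-unital $E_k$-algebras form a pointed presentable $\infty$-category $\C$.
The forgetful functor to the underlying stable $\infty$-category is conservative and preserves limits and geometric realizations \cite[\S\S3.2.2--3.2.3]{HA}.
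So $\C$ is spatial, by Proposition \ref{loops} and (1).
Hence so is $\C_{\mathbf{1}/}$, where $\mathbf{1}$ is the unit algebra.

Forgetting the unit of an $E_k$-algebra is a faithful functor, and a non-unital map lies in its image exactly when it preserves the unit up to homotopy \cite[\S\S5.4.3--5.4.4]{HA}.
So for unital $X$ and $Y$, the component of the unit in $\Map_\C(\mathbf{1},Y)$ is contractible, and its preimage in $\Map_\C(X,Y)$ is the space of unital maps.
Thus unital algebras embed fully in $\C_{\mathbf{1}/}$.

(4) For finite $k$, grouplike $E_k$-monoids are pointed $(k-1)$-connected spaces.
For $k=\infty$ they are connective spectra, and (2) applies.
\end{proof}

\begin{exam}
The $E_\infty$-ring spectra and their morphisms form a full subcategory of the structures with three sorts: vertices, edges and triangles.
The $E_\infty$-monoids do not form a subcategory of the structures for any finite signature.
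\end{exam}

Finally, we show that Theorem A has to mention non-invertible morphisms.
The \emph{core} of an $\infty$-category is its space of objects and equivalences.

\begin{prop}[``Bare types can always be encoded'']\label{bare}
Let $\C$ be a locally small $\infty$-category with no more objects than there are small sets.
Then the core of $\C$ is equivalent to a union of components of the core of $\SST_2$.
\end{prop}
\begin{proof}
Let $B$ be a component of the core of $\C$.
Choose a map $f\colon B\Pi\to B$ with acyclic fibres, and let $F\to B\Pi$ be the pullback of a point $*\to B$.
The automorphisms of $*\to B$ over $B$ are the sections of a bundle of loop spaces over $B$.
The automorphisms of $F$ over $B\Pi$ are the sections of the pullback of this bundle.
The two agree, because $f$ has acyclic fibres and loop spaces have abelian fundamental groups.
So the component of $F$ in the core of $\Sp_{/B\Pi}$ is equivalent to the component of $*\to B$ in the core of $\Sp_{/B}$, which is $B$.

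Now repeat the construction in Proposition \ref{three}, with the edge $b\to c$ reversed and with the connected space $F$ at $c$.
The new complex $K$ still has no non-trivial \emph{automorphisms}.
So the same argument exhibits $B$ as a component of the core of $\SST_2$.
Choosing graphs $R$ of different cardinalities for different $B$ makes these components distinct.
\end{proof}

We close with three questions.
\begin{enumerate}
\item Which of the $\infty$-categories in Theorem B are the $\infty$-categories of models of a $\FOLiso$-theory over a finite signature?
\item Can $\dim\Fun(J,\Sp)$ be computed from the combinatorics of $J$?
\item What is the least level of a signature in whose structures $\Cat_n$ embeds \emph{fully}?
\end{enumerate}

\end{document}
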